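\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[An asymptotically optimal Bogomolov bound]{An asymptotically optimal Bogomolov bound for hyperelliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $Y$ a smooth projective curve over $k$ with function field $K$. We consider a semistable curve $f:X\to Y$ of genus $g\ge2$ whose total space $X$ and generic fiber $C$ are smooth. Map $C$ to its Jacobian by $j(x)=(2g-2)x-\omega_C$, and write $\|\cdot\|$ for the N\'eron--Tate semi-norm. For $P\in\mathrm{Pic}^0(C)(\overline K)$, put
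\[
B_C(P;r)=\{x\in C(\overline K)\mid \|j(x)-P\|\le r\},
\]
and let $r_C(P)$ be the supremum of the $r\ge0$ for which this set is finite ($-\infty$ if there are none). The effective Bogomolov conjecture asks for an explicit positive lower bound for
\[
r(C)=\inf_P r_C(P)
\]
when $f$ is non-isotrivial. (In \cite{y1} the map is written $x\mapsto x-D$, but the constants there belong to the map $j$ used here.)

Such bounds are expressed by counting the nodes of the fibers. A node has type $0$ if it does not separate its fiber, and type $i\in[1,g/2]$ if it separates it into parts of genera $i$ and $g-i$. Let $\delta_i$ be the total number of nodes of type $i$. Suppose that $C$ is hyperelliptic, with involution $\iota$. A node of type $0$ fixed by $\iota$ has subtype $0$. Any other node of type $0$, together with its conjugate, separates the fiber into parts of genera $j\le g-1-j$, and has subtype $j$. Let $\xi_0$ be the number of nodes of subtype $0$, and for $j\ge1$ let $\xi_j$ be the number of conjugate pairs of subtype $j$.

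Let $\omega_a^2$ be the admissible self-intersection number of the dualizing sheaf. Zhang \cite[Theorem 5.6]{z1} proved that, if $\omega_a^2>0$, then
\begin{equation}\label{zhang}
\sqrt{(g-1)\omega_a^2}\ \le\ r(C)\ \le\ r_C(0)\ \le\ \sqrt{2(g-1)\omega_a^2}.
\end{equation}
To our knowledge, all the lower bounds for $r(C)$ obtained so far come from the first of these inequalities and an estimate of $\omega_a^2$. The following are the closest to our subject.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item (Moriwaki \cite{m}). If $g=2$, then $\omega_a^2\ge\frac2{135}\delta_0+\frac25\delta_1$.
\item (Yamaki \cite{y1}, see also \cite{y2}). If $\mathrm{char}(k)=0$ and $C$ is hyperelliptic of genus $g\ge3$, then $(g-1)\omega_a^2\ge r_0$ for an explicit positive linear form $r_0$ in the $\xi_j$ and $\delta_i$. Its coefficient of $\xi_0$ is
\[
\frac{(g-1)^2(2g-5)}{12g(2g+1)}=\frac g{12}+O(1).
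\]
\item (Cinkir \cite{c}, after Zhang \cite{z2} and Faber \cite{f}). If $\mathrm{char}(k)=0$, then for every $C$
\[
\omega_a^2\ge\frac{2g-2}{2g+1}\Bigl(t(g)\delta_0+\sum_{i\ge1}\frac{2i(g-i)}g\delta_i\Bigr),
\]
where $t(g)>0$ is explicit and equals $\frac{(g-1)^2}{2g(7g+5)}$ for $g\ge4$.
\end{enumerate}

We show that for hyperelliptic curves the first inequality in \eqref{zhang} always loses a definite factor, and we determine the best such factor up to $O(1/g)$. Put
\[
\kappa_g=\frac{3(3g+1)}{4(2g+1)}=\frac98-\frac{3}{8(2g+1)}\ \ge\ \frac{21}{20}.
\]
Our main results are the next two theorems.

\begin{thm}\label{main}
\emph{($\mathrm{char}(k)\ne2$).} Let $f$ be hyperelliptic and non-isotrivial.
\begin{enumerate}
\item We have $\omega_a^2>0$ and $r(C)\ge\sqrt{\kappa_g(g-1)\omega_a^2}$.
\item We have $r(C)\ge\sqrt{r_1}>0$, where
\[
\begin{split}
r_1=\frac{(3g+1)(g-1)^2}{(2g+1)^2}\Biggl(\frac{g(g-1)}{4(g+1)^2}\,\xi_0
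&+\sum_{j=1}^{[(g-1)/2]}\frac{(g-1)(j+1)(g-j)}{2(g+1)^2}\,\xi_j\\
&+\sum_{i=1}^{[g/2]}\frac{3i(g-i)}{g}\,\delta_i\Biggr).
\end{split}
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
\emph{($k=\mathbb C$).} For every $g\ge2$ there is a non-isotrivial hyperelliptic $f$, each of whose singular fibers is irreducible with one node, such that
\[
r_C(0)^2\le\Bigl(\frac98+\frac3{g-1}\Bigr)(g-1)\omega_a^2
\qquad\text{and}\qquad r_C(0)^2\le\frac{3g}{16}\,\xi_0 .
\]
\end{thm}

Theorem \ref{main} (1) multiplies each of the bounds for $r(C)^2$ coming from (a)--(c) by $\kappa_g$, and it goes beyond what any estimate of $\omega_a^2$ can give through \eqref{zhang}. In particular, every coefficient of Yamaki's $r_0$ is improved. Part (2) raises the coefficient of $\xi_0$ further, to $\frac{3g}{16}+O(1)$. Its coefficients of $\xi_j$ for $j\ge2$ can be smaller than those of $r_0$, so $r_1$ and $\kappa_g r_0$ complement each other.

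By Theorem \ref{sharp}, \emph{the best factor in (1) is $\frac98+O(1/g)$, and the best coefficient of $\xi_0$ in (2) is $\frac{3g}{16}+O(1)$.} We do not determine these two constants exactly for a fixed $g$. For special fibrations the gain is larger: Corollary \ref{two} gives factors up to $2$, and the exact value of $r_C(0)$ when all nodes have type $g/2$.

For the lower bound we use that small points meet each other non-negatively and also meet the Weierstrass points non-negatively. This resembles Siegel's use of the discriminant together with the norm in the trace problem \cite{s}. See \cite{oss} for its modern form, and \cite{bmqs} for linear programming approaches to essential minima. Averaging Green's functions over small points is a standard device, used for curves over function fields in \cite{lsw}. The proof of Theorem \ref{sharp} adapts the deformation argument of Ein--Lazarsfeld \cite{el} and Xu \cite{x}.

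\section{Some remarks on the admissible pairing}

We recall what we need from \cite{z1}. For $y\in Y$, let $\Gamma=\Gamma_y$ be the dual graph of $X_y$, with edges of length one, and let $q(v)$ be the geometric genus of the component $v$. By \cite[Lemma 3.7]{z1}, the admissible measure on $\Gamma$ is the probability measure
\begin{equation}\label{mu}
\mu=\frac1g\Bigl(\sum_v q(v)\delta_v+\sum_e\frac{dx|_e}{l_e+r_e}\Bigr).
\end{equation}
Here $l_e$ is the length of $e$, and $r_e\in[0,\infty]$ is the resistance between its ends after $e$ is removed. A signed measure $\alpha$ of total mass zero induces an electric current $I_\alpha$ on $\Gamma$, and we put $\E(\alpha,\alpha')=\int_\Gamma I_\alpha I_{\alpha'}\,dx$. The Green's function of $\mu$ is
\[
g_\mu(p,p')=\E(\delta_p-\mu,\delta_{p'}-\mu).
\]

The admissible pairing has the following properties. For distinct $x,x'\in C(K)$,
\begin{equation}\label{local}
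(x,x')_a=\sum_{y\in Y}\bigl(i_y(x,x')+g_{\mu_y}(x,x')\bigr),
\end{equation}
where $i_y\ge0$ is the local intersection number on $X$, and points are identified with their reductions in $\Gamma_y$. Moreover $(x,x)_a=-(x,\omega_a)_a$, and on divisors of degree zero $-(\ ,\ )_a$ is the N\'eron--Tate pairing $\langle\ ,\ \rangle$.

A finite extension $K'/K$ stretches each graph by the ramification index. It multiplies the pairings and the numbers $\omega_a^2$, $\xi_j$, $\delta_i$ by $[K':K]$. We therefore extend $K$ whenever it is convenient, always dividing by the degree. Put
\[
\hat x=\frac{j(x)}{2g-2},\qquad h(x)=\|\hat x\|^2,\qquad Z=\frac{\omega_a^2}{4(g-1)} .
\]
Note that $(g-1)\omega_a^2=(2g-2)^2Z$.

\begin{lem}\label{pair}
For all $x,x'\in C(\overline K)$,
\[
(x,x')_a=\frac{h(x)+h(x')}{2g}-\langle\hat x,\hat x'\rangle-\frac Zg .
\]
\end{lem}

\begin{proof}
Let $\Omega=\omega_a/(2g-2)$, so that $(\Omega,\Omega)_a=Z/(g-1)$. By adjunction,
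\[
h(x)=-(x-\Omega,x-\Omega)_a=2g(x,\Omega)_a-Z/(g-1).
\]
Substitute this in the expansion of $(x-\Omega,x'-\Omega)_a=-\langle\hat x,\hat x'\rangle$.
\end{proof}

\section{Calculations for hyperelliptic graphs}

\subsection{Definitions and terminology}

From now on $n=2g+2$ and $a_+=\max\{a,0\}$.

\begin{Def}
A \emph{marked tree} is a finite metric tree $T$ with $n$ marks placed on its vertices, such that at each vertex $v$ the valence $\nu(v)$ and the number of marks add up to at least three.
\end{Def}

An interior point $z$ of an oriented edge divides $T$ into the part ahead of $z$ and the part behind it. Let $m$ be the number of marks ahead, and put $w=m/n$. The edge is \emph{even} or \emph{odd} according to the parity of $m$. An odd edge has \emph{type} $i$ if $\min\{m,n-m\}=2i+1$. An edge with $m=2$ is a \emph{twig}. Its front end, the \emph{tip}, is an end vertex of $T$ with two marks, and twigs are oriented towards their tips unless we say otherwise. A vertex is \emph{fixed} if it carries a mark or meets an odd edge. Thus end vertices are fixed, and non-fixed vertices have valence at least three.

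Glue two copies of $T$ along the fixed vertices and the odd edges, and halve the lengths of the odd edges. This gives a graph $\Gamma$ with an involution $\iota$ and a projection $\pi:\Gamma\to T$. Over a fixed vertex with $b$ marks and odd edges in total, put $q=b/2-1$. Elsewhere put $q=0$. Define $\mu$ by \eqref{mu}, and let $\varpi$ be the probability measure on $\Gamma$ which gives mass $1/n$ to each mark.

\begin{ex}\label{fiber}
Let $C$ be hyperelliptic and $\mathrm{char}(k)\ne2$, with Weierstrass points $W_1,\dots,W_n$. We use the standard description of $X$ by admissible covers (\cite[\S4]{ch}, \cite{ka}). After extending $K$, the surface $X$ is the minimal resolution of a double cover of the stable model of $(C/\langle\iota\rangle;W_1,\dots,W_n)$, and the $W_s$ are disjoint sections. Let $T_y$ be the dual graph of the fiber of that model over $y$, the length of an edge being the thickness of the node. Then $T_y$ is a marked tree, $\Gamma_y$ is the graph just constructed, and $W_s$ reduces to the $s$-th mark.

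An edge of length $l$ contributes $2l$ to $\xi_0$ if it is a twig, $l$ to $\xi_j$ if $\min\{m,n-m\}=2j+2\ge4$, and $l/2$ to $\delta_i$ if it is odd of type $i$.
\end{ex}

For a measure $\alpha$ on $\Gamma$, let $\alpha[z]$ be the mass lying over the part ahead of $z$. Thus $\varpi[z]=w$. Put $u(z)=g\,\mu[z]$, and define
\begin{gather*}
S=\int_Tw(1-w)\,dz,\qquad
Z(T)=\frac{g}{4g+2}\,S-\frac1{2g}\int_T(u-gw)^2\,dz,\\
Q(\tau)=\sum_{e\ \mathrm{twig}}\ \int_e\Bigl(\frac{g\tau}{g+1}-u\Bigr)_+^2dz .
\end{gather*}
The first two integrands do not depend on the orientations. We write $S=S_\ev+S_\od$ for the contributions of the even and odd edges, and $l_\ev$, $l_\od$ for their total lengths. Finally, put
\[
Z_\od=\sum_{i}\ \sum_{e\ \text{of type } i}\frac{i(g-i)}{2g(2g+1)}\,l_e .
\]
The following theorem is the local input for Theorem \ref{main}.

\begin{thm}\label{key}
Let $T$ be a marked tree and $\tau=\dfrac{g-1}{4g+2}$. Then
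\begin{enumerate}
\item $\displaystyle Z(T)\ge\frac{\tau}{3}\,S_\ev+Z_\od$,
\item $\displaystyle Z(T)-\frac{g\tau^2}{4g+2}\,S+\frac{Q(\tau)}{2g}\ \ge\ (1-\tau)\,\kappa_g\,Z(T)$.
\end{enumerate}
\end{thm}

The proof will show that both are equalities when $T$ is a star of $g+1$ twigs of the same length.

\subsection{Preliminaries to the proof of Theorem \ref{key}}

\begin{lem}\label{energy}
Let $\alpha,\alpha'$ be measures of mass zero on $\Gamma$, with $\alpha'$ invariant under $\iota$. Then
\[
\E(\alpha,\alpha)\ge\frac12\int_T\alpha[z]^2dz,\qquad
\E(\alpha,\alpha')=\frac12\int_T\alpha[z]\,\alpha'[z]\,dz .
\]
\end{lem}

\begin{proof}
The total current through $\pi^{-1}(z)$ is $\alpha[z]$. Over an odd edge there is one point and $dx=dz/2$. Over an even edge there are two currents, with $I_1+I_2=\alpha[z]$. They satisfy $I_1^2+I_2^2\ge\alpha[z]^2/2$, and the two currents of $\alpha'$ are equal.
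\end{proof}

Regard $T$ as an electric network in which all fixed vertices are grounded, and let $R(z)$ be the resistance from $z$ to the ground. For $z$ on an even edge, let $R_+$ and $R_-$ be the resistances from $z$ to the ground through the parts ahead and behind. Then $R_++R_-$ is constant along the edge, and
\begin{equation}\label{R}
R=\frac{R_+R_-}{R_++R_-},\qquad R'=\frac{R_+-R_-}{R_++R_-},\qquad R''=\frac{-2}{R_++R_-}.
\end{equation}
At a non-fixed vertex $v$, orient all edges outwards. The numbers $R_-/(R_++R_-)=R(v)/R_+$ are the shares of a unit current leaving $v$, so
\begin{equation}\label{out}
\sum_{e\ni v}\frac{R_-}{R_++R_-}=1,\qquad \sum_{e\ni v}R'=\nu(v)-2,\qquad \sum_{e\ni v}w=1 .
\end{equation}

\begin{lem}\label{u}
On an odd edge $u=\frac{m-1}2$. On an even edge $u=\frac m2-1+\frac{R_+}{R_++R_-}$.
\end{lem}

\begin{proof}
Call the right-hand sides $\tilde u$. Reversing the orientation changes $u$ to $g-u$ and $\tilde u$ to $g-\tilde u$.

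An edge over an odd edge is a bridge, so $\mu$ vanishes on it. Let $z$ lie on an even edge, with preimages $p$ and $\iota p$. By symmetry, the resistance between $p$ and $\iota p$ is $2R_+$ over the part ahead and $2R_-$ over the part behind. Hence $l_e+r_e=2(R_++R_-)$ for both edges over $z$, and $u'=-1/(R_++R_-)$. So $u-\tilde u$ is constant on every edge.

At a vertex $v$, the sum of $u$ over the outgoing edges is $g-q(v)$. The same holds for $\tilde u$. For non-fixed $v$ this follows from \eqref{out}. For fixed $v$ we have $R_-=0$ on the even edges, and the sum is $g+1-b/2$. Thus $u-\tilde u$ is a flow without sources on a tree, and it vanishes.
\end{proof}

Put
\[
M=\sum_{v\ \text{non-fixed}}(\nu(v)-2)R(v),\qquad \overline M=(g+3)S_\ev-l_\ev .
\]
The quantity $M$ plays the part of Yamaki's rational function $M_G/L_G$, and the next lemma is a version of his formula for the admissible constant in \cite[\S3]{y1}.

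\begin{lem}\label{Z}
We have $\displaystyle Z(T)=\frac{g-1}{6(2g+1)}\,S_\ev+\frac{\overline M-M}{6g}+Z_\od$.
\end{lem}

\begin{proof}
By Lemma \ref{u}, $u-gw$ equals $w-\frac12$ on odd edges and $w-\frac12+\frac12R'$ on even edges. By \eqref{R}, $(RR')'=\frac32R'^2-\frac12$. Integrate this identity and $(w-\frac12)R'$ over the even edges. Since $R$ vanishes at fixed vertices, \eqref{out} gives
\[
\int R'^2dz=\frac{l_\ev}3-\frac{2M}3,\qquad\int\Bigl(w-\frac12\Bigr)R'\,dz=\frac M2 .
\]
Therefore $\int_T(u-gw)^2dz=\frac13(l_\ev+M)+\frac14l_\od-S$, that is,
\[
2g\,Z(T)=\frac{(g+1)^2}{2g+1}\,S-\frac{l_\ev+M}3-\frac{l_\od}4 .
\]
Now substitute $l_\ev=(g+3)S_\ev-\overline M$, and use that
\begin{equation}\label{oddw}
(g+1)^2w(1-w)=i(g-i)+\frac{2g+1}4
\end{equation}
on an odd edge of type $i$.
\end{proof}

Let $A$ be the total length of the twigs. For a non-fixed vertex $v$ let $t(v)$ be the number of twigs at $v$, and put $\Lambda=\sum_vt(v)R(v)$.

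\begin{lem}\label{flow}
For every real $\Theta\ge3$,
\[
\Theta(\overline M-M)-(g+1)S_\ev+\frac{g-1}{g+1}A+\Lambda\ \ge\ 0 .
\]
In particular $M\le\overline M$.
\end{lem}

\begin{proof}
Cut $T$ at all fixed vertices and call the pieces blocks. Let $v$ be non-fixed. Its block consists of even edges. Orient them away from $v$, and let the current $w$ run through each of them. Since non-fixed vertices carry no marks, this is a unit flow from $v$ to the ground. By Thomson's principle, $R(v)\le\sum l_ew_e^2$, where $e$ runs over the block.

The number $c(v)=\Theta(\nu(v)-2)-t(v)$ is non-negative, because $\nu(v)\ge3$ and $t(v)\le\nu(v)$. Hence
\begin{equation}\label{sum}
\Theta M-\Lambda=\sum_vc(v)R(v)\le\sum_{e\ \text{even}}l_e\bigl((1-w)^2c_++w^2c_-\bigr),
\end{equation}
where $c_+$ (resp.\ $c_-$) is the sum of $c(v)$ over the non-fixed vertices of the block of $e$ which lie ahead of (resp.\ behind) $e$.

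Suppose that there are $2d\ge4$ marks ahead of $e$. Among the ends of the block ahead of $e$, let $a$ be tips of twigs and let $b$ be the number of the others. Each of the others accounts for at least four marks, so $a+2b\le d$. Over the non-fixed vertices in question, the sum of $\nu(v)-2$ is $a+b-1$ and the sum of $t(v)$ is at least $a$. Thus
\begin{equation}\label{cplus}
c_+\le\Theta(a+b-1)-a\le(\Theta-1)d-\Theta .
\end{equation}
If $e$ is not a twig, we apply this on both sides, with $d=(g+1)w$ and $d=(g+1)(1-w)$. The coefficient of $l_e$ in \eqref{sum} is then at most
\begin{equation}\label{coef}
\Theta\bigl((g+3)w(1-w)-1\bigr)-(g+1)w(1-w).
\end{equation}

If $e$ is a twig, then $c_+=0$, which is one more than the right-hand side of \eqref{cplus} for $d=1$. On the other side, $c_-\le(\Theta-1)g-\Theta-1$. Indeed, if the rear end of $e$ is non-fixed, then $e$ itself adds one to $\sum t(v)$. If it is fixed, then $c_-=0$, and $\Theta(g-1)\ge g+1$. So the coefficient of $l_e$ exceeds \eqref{coef} by at most $(1-w)^2-w^2=\frac{g-1}{g+1}$.

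Summing over $e$ proves the inequality. Letting $\Theta\to\infty$ gives $M\le\overline M$.
\end{proof}

\begin{lem}\label{twig}
For $0\le\tau<1$ we have $\displaystyle\frac{Q(\tau)}{2g}\ge\frac{\tau^3}{6(g+1)}\Bigl(\frac{g-1}{g+1}A+\Lambda\Bigr)$.
\end{lem}

\begin{proof}
Consider a twig of length $l$ with rear end $v$. By Lemma \ref{u}, $u$ decreases linearly along it from a value $p$ to $0$, and $l(1-p)=R(v)$ by \eqref{R}. With $p_0=g/(g+1)$, the twig contributes $l\,\Phi(p)$ to $Q(\tau)$, where
\[
\Phi(p)=\int_0^1(\tau p_0-ps)_+^2\,ds .
\]
The function $\Phi$ is convex, and equals $\tau^3p_0^3/(3p)$ for $p>\tau p_0$. It lies above its tangent at $p_0$, so
\[
l\,\Phi(p)\ge\frac{\tau^3p_0}3\,l\,(2p_0-p)=\frac{\tau^3p_0}3\Bigl(\frac{g-1}{g+1}\,l+R(v)\Bigr).
\]
Sum over the twigs.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Part (1) follows from Lemma \ref{Z} and $M\le\overline M$.

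For (2), note first that $i(g-i)\ge g-1$. So \eqref{oddw} gives $(g+1)^2w(1-w)\le\frac{3g}{2(g-1)}\,i(g-i)$, whence $Z_\od\ge\frac{2\tau}3S_\od$. By Lemma \ref{Z},
\begin{equation}\label{Zlow}
Z(T)\ge\frac\tau3S+\frac\tau3S_\od+\frac{\overline M-M}{6g}.
\end{equation}
Put $\theta=1-(1-\tau)\kappa_g$. Direct calculation gives
\[
\theta=\frac{5g+1}{4(2g+1)}\,\tau\ge\frac\tau2,\qquad
\frac{\theta\tau}3-\frac{g\tau^2}{4g+2}=-\frac{\tau^3}6 .
\]
The difference between the two sides of (2) is $\theta Z(T)-\frac{g\tau^2}{4g+2}S+\frac{Q(\tau)}{2g}$. By \eqref{Zlow}, Lemma \ref{twig} and $\theta\tau/3\ge\tau^3/6$, it is at least
\[
\frac{\tau^3}{6(g+1)}\Bigl(\Theta(\overline M-M)-(g+1)S_\ev+\frac{g-1}{g+1}A+\Lambda\Bigr),
\qquad\Theta=\frac{(g+1)\theta}{g\tau^3}.
\]
Since $\tau<1/4$, we have $\Theta\ge1/(2\tau^2)>8$, and Lemma \ref{flow} concludes the proof.

For the star of $g+1$ equal twigs, the flow in Lemma \ref{flow} is the actual current and $p=p_0$ in Lemma \ref{twig}. Every step is then an equality. \qed

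\section{Proof of the main theorem}

Let $f$ be as in Theorem \ref{main}. In this section $S$ and $Q(\tau)$ denote the sums of the corresponding quantities over all the trees $T_y$ of Example \ref{fiber}.

\begin{lem}\label{global}
We have $Z=\sum_yZ(T_y)$, and
\[
g\sum_y\E(\varpi_y-\mu_y,\varpi_y-\mu_y)=\frac{gS}{4g+2}-Z .
\]
\end{lem}

\begin{proof}
Since $j(W_s)=0$, Lemma \ref{pair} gives $(W_s,W_{s'})_a=-Z/g$. For $s\ne s'$ the sections are disjoint, so this number is $\sum_yg_{\mu_y}(W_s,W_{s'})$. Average over $s\ne s'$, using Lemma \ref{energy}. The proportion of pairs with both marks ahead of $z$ is $\frac{m(m-1)}{n(n-1)}=w^2-\frac{w(1-w)}{2g+1}$. Therefore
\[
-\frac Zg=\frac12\sum_y\int_{T_y}\Bigl(\Bigl(w-\frac ug\Bigr)^2-\frac{w(1-w)}{2g+1}\Bigr)dz .
\]
This is the first assertion. It is also the second, by Lemma \ref{energy}.
\end{proof}

\begin{prop}\label{radius}
Let $0\le\tau<1$, and assume that $g(1-\tau)\ge1$ or that $P=0$. If $B_C(P;r)$ is infinite, then
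\[
(1-\tau)\frac{r^2}{(2g-2)^2}\ \ge\ Z-\frac{g\tau^2}{4g+2}\,S+\frac{Q(\tau)}{2g}.
\]
\end{prop}

\begin{proof}
Take distinct non-Weierstrass points $x_1,\dots,x_N\in B_C(P;r)$, and extend $K$ so that they are rational. Let $\bar h$ be the mean of the $h(x_s)$, let $\bar x$ be the mean of the $\hat x_s$, and let $\sigma_y=\frac1N\sum_s\delta_{x_s}$ on $\Gamma_y$.

Average Lemma \ref{pair} over all pairs $(x_s,x_{s'})$, and apply \eqref{local} when $s\ne s'$. We get
\begin{equation}\label{first}
\frac{\bar h}g-\|\bar x\|^2-\frac Zg\ \ge\ \sum_y\E(\sigma_y-\mu_y,\sigma_y-\mu_y)-O(1/N).
\end{equation}
The error comes from the $N$ diagonal terms. Its constant does not depend on the points, because $h$ is bounded on $B_C(P;r)$ and the Green's functions of the finitely many singular fibers are bounded. Averaging over the pairs $(x_s,W_{s'})$ instead, we get
\begin{equation}\label{second}
\frac{\bar h}{2g}-\frac Zg\ \ge\ \sum_y\E(\sigma_y-\mu_y,\varpi_y-\mu_y).
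\end{equation}
Add $g(1-\tau)^2$ times \eqref{first}, $2g\tau(1-\tau)$ times \eqref{second}, and $\tau^2$ times the second identity of Lemma \ref{global}. With $\alpha_y=(1-\tau)\sigma_y+\tau\varpi_y-\mu_y$, the result is
\[
(1-\tau)\bigl(\bar h-g(1-\tau)\|\bar x\|^2\bigr)\ \ge\ Z-\frac{g\tau^2}{4g+2}S+g\sum_y\E(\alpha_y,\alpha_y)-O(1/N).
\]
As $\sigma_y$ is a positive measure, $g\,\alpha_y[z]\ge\frac{g\tau}{g+1}-u$ on every twig. Hence $g\sum_y\E(\alpha_y,\alpha_y)\ge Q(\tau)/(2g)$ by Lemma \ref{energy}.

Finally, with $\hat P=P/(2g-2)$,
\[
\frac{r^2}{(2g-2)^2}\ge\frac1N\sum_s\|\hat x_s-\hat P\|^2=\bar h-\|\bar x\|^2+\|\bar x-\hat P\|^2 .
\]
Under either hypothesis this is at least $\bar h-g(1-\tau)\|\bar x\|^2$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The moduli space $M_{0,n}$ is affine and $f$ is non-isotrivial, so some $T_y$ has an edge. Lemma \ref{global}, Theorem \ref{key} (1) and Example \ref{fiber} give
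\begin{multline}\label{explicit}
Z\ge\frac{g-1}{6(2g+1)(g+1)^2}\Bigl(\frac g2\,\xi_0+\sum_{j\ge1}(j+1)(g-j)\xi_j\Bigr)\\
+\sum_{i\ge1}\frac{i(g-i)}{g(2g+1)}\,\delta_i>0 .
\end{multline}
Take $\tau=\frac{g-1}{4g+2}$, for which $g(1-\tau)\ge1$. If $B_C(P;r)$ is infinite, Proposition \ref{radius} and Theorem \ref{key} (2) yield
\[
r^2\ge(2g-2)^2\kappa_gZ=\kappa_g(g-1)\omega_a^2 .
\]
This proves (1). Inserting \eqref{explicit} proves (2).
\end{proof}

Other values of $\tau$ can do better for a given fibration. Define $\vartheta\in[0,1)$ by
\[
\vartheta^2=\frac{2g+1}{g^2S}\sum_y\int_{T_y}(u-gw)^2dz,
\quad\text{so that}\quad Z=(1-\vartheta^2)\frac{gS}{4g+2}.
\]

\begin{cor}\label{two}
Under the hypotheses of Theorem \ref{main},
\[
r_C(0)^2\ge\frac{2(g-1)\omega_a^2}{1+\vartheta},\qquad
r(C)^2\ge\frac{2(g-1)\omega_a^2}{1+\max\{\vartheta,1/g\}} .
\]
If $g$ is even and all nodes have type $g/2$, then
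\[
r_C(0)^2=2(g-1)\omega_a^2=\frac{2g(g-1)^2}{2g+1}\,\delta_{g/2}.
\]
\end{cor}

\begin{proof}
Let $0<\lambda<1$ with $\lambda\ge\vartheta$, and take $\tau=1-\lambda$. The right-hand side in Proposition \ref{radius} is at least
\[
Z-\frac{(1-\lambda)^2}{1-\lambda^2}Z=\frac{2\lambda Z}{1+\lambda}.
\]
This gives the two inequalities. If all nodes have type $g/2$, then $w=1/2$ and $u=g/2$, so $\vartheta=0$. The equalities follow from \eqref{zhang} and Lemma \ref{Z}.
\end{proof}

\section{Proof of the asymptotic optimality}

Let $k=\mathbb C$. Consider rational functions $\phi=U/V$ of degree $n$ in $x$ whose $4g+2$ critical points $\rho_i$ are simple and finite, and have distinct finite values $t_i=\phi(\rho_i)$. Let $\mathcal H$ be a component of the smooth variety of such functions with numbered critical points. Put $p_i=(\rho_i,t_i)$.

Prescribe bounds for the degrees of a polynomial in $x$ and $t$, and prescribe for each $i$ which monomials $(x-\rho_i)^r(t-t_i)^s$ may occur in its expansion at $p_i$. This is a system of linear equations whose coefficients are regular functions on $\mathcal H$, and there are countably many such systems. We fix a $\phi\in\mathcal H$ at which each of them has its generic rank.

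Let $C$ be the curve $\eta^2=U(x)-tV(x)$. Let $Y$ be a double cover of the $t$-line branched at $\infty$ and at one more non-critical value. The double cover $X$ of $\PP^1\times Y$ branched along $U-tV=0$ is a smooth semistable model of $C$. Its singular fibers lie over the $t_i$, and each is irreducible with one node.

We normalize all heights and numbers of nodes relative to $\mathbb C(t)$, which does not affect Theorem \ref{sharp}. The tree at $t_i$ is then a single twig $[0,\frac12]$, with $w=1/(g+1)$ and $u=1-2z$. By Lemma \ref{global},
\begin{equation}\label{pencil}
\xi_0=4g+2,\qquad Z=\frac{g-1}{6g}.
\end{equation}

Let $F(x,t)$ be an irreducible polynomial, of degree $a\ge1$ in $x$ and degree $b$ in $t$. View its roots $x$ as Puiseux series in $t-t_i$, and let $\chi_i(z)$ be the number of roots with $\ord(x-\rho_i)>z$. For a polynomial $H$, let $v_{i,z}(H)$ be the minimum of $rz+s$ over the monomials occurring in its expansion at $p_i$. The theory of the Newton polygon gives
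\begin{equation}\label{newton}
v_{i,z}(F)=\int_0^z\chi_i(z')\,dz' .
\end{equation}
Integrals without limits are taken over $[0,\frac12]$. We identify polynomials that differ by a constant factor.

\begin{lem}\label{height}
If the $x$-coordinate of a point of $C$ is a root of $F\ne U-tV$, then the height of the point is
\[
h=\frac1a\Bigl(gb+\frac a2-\sum_i\int(1-2z)\chi_i\,dz\Bigr).
\]
\end{lem}

\begin{proof}
Denote the point by $x$. By Lemma \ref{pair}, $h=2Z+\frac{2g}n\sum_s(x,W_s)_a$, and we evaluate this with \eqref{local}. At a place over $t_i$, the point reduces over the point $\zeta=\min\{\ord(x-\rho_i)_+,\frac12\}$ of the twig. The mean of $\zeta$ over the conjugates of $x$ is $\frac1a\int\chi_i\,dz$.

On $\PP^1\times\PP^1$, the curves $F=0$ and $U-tV=0$ have intersection number $nb+a$. Passing to the stable marked model lowers the local contribution of $x$ by $2\zeta$, and passing to the double cover halves it. Thus
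\[
\frac{2g}n\sum_{s,y}i_y(x,W_s)=\frac{gb}a+\frac gn-\frac g{(g+1)a}\sum_i\int\chi_i\,dz .
\]
By Lemma \ref{energy}, the Green's function at a place over $t_i$ contributes
\[
2g\,\E(\delta_x-\mu,\varpi-\mu)=\int_0^\zeta\Bigl(\frac g{g+1}-(1-2z)\Bigr)dz+\frac1{6g}-\frac1{4(g+1)} .
\]
Adding up gives the formula, since $2Z+\frac gn+(4g+2)\bigl(\frac1{6g}-\frac1{4(g+1)}\bigr)=\frac12$.
\end{proof}

The next lemma is where the choice of $\phi$ is used. Its proof moves one critical value while keeping the others fixed.

\begin{lem}\label{deform}
Suppose that $b\ge1$, that $F\ne U-tV$, and that $F(p_l)=0$. Then
\[
\sum_{i\ne l}\int\chi_i^2\,dz\le(2a+1)b .
\]
\end{lem}

\begin{proof}
The function $\phi'/(x-\rho_l)$ is a polynomial of degree at most $2n$ divided by $V^2$. It is therefore a tangent vector to the space of rational functions of degree $n$, and $\dot\phi=\phi'/(x-\rho_l)$ defines a holomorphic vector field on $\mathcal H$. Let $\phi_\epsilon$ be its integral curve through $\phi$. Differentiating $\phi'(\rho_i)=0$ and $t_i=\phi(\rho_i)$, we find
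\[
\dot t_l=\phi''(\rho_l)\ne0,\qquad\text{and}\qquad
\dot t_i=0,\quad\dot\rho_i=\frac{-1}{\rho_i-\rho_l}\quad(i\ne l).
\]

By the choice of $\phi$, the polynomial $F$ extends to a holomorphic family $F_\epsilon$ of the same degrees, whose expansion at each $p_i(\epsilon)$ involves only the monomials that occur for $F$. For small $\epsilon$ it involves all of them, and $F_\epsilon$ is irreducible. In particular, the $\chi_i$ do not depend on $\epsilon$.

The derivation $\partial=\partial_\epsilon-(x-\rho_l)^{-1}\partial_x$ kills $\phi_\epsilon(x)$ and $t$. For $i\ne l$ it satisfies
\[
\partial(t-t_i)=0,\qquad\partial(x-\rho_i)=\frac{x-\rho_i}{(\rho_i-\rho_l)(x-\rho_l)} .
\]
Hence $H_\epsilon=(x-\rho_l)\,\partial F_\epsilon$ is a polynomial of degrees at most $(a+1,b)$, and $v_{i,z}(H_\epsilon)\ge v_{i,z}(F_\epsilon)$ for $i\ne l$.

Suppose that $F_\epsilon$ does not divide $H_\epsilon$ for some small $\epsilon$. Their local intersection number at $p_i$ is the sum of the orders of $H_\epsilon$ along the roots of $F_\epsilon$ that tend to $\rho_i$. Define $\zeta$ for each root as in Lemma \ref{height}. For $i\ne l$, by \eqref{newton}, the sum is at least
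\[
\sum_{\text{roots}}v_{i,\zeta}(H_\epsilon)\ge\sum_{\text{roots}}\int_0^\zeta\chi_i\,dz=\int\chi_i^2\,dz .
\]
The intersection number of the classes $(a,b)$ and $(a+1,b)$ on $\PP^1\times\PP^1$ is $(2a+1)b$, which proves the lemma in this case.

Otherwise $\partial$ is tangent to the hypersurface $F_\epsilon(x,t)=0$. Since $b\ge1$, a general point of $F=0$ has $x\ne\rho_l$. Near such a point, the flow of $\partial$ carries an open piece of $F=0$ into $F_\epsilon=0$, and preserves $\phi_\epsilon(x)$ and $t$. So the image of $F_\epsilon=0$ under $(x,t)\mapsto(\phi_\epsilon(x),t)$ is an irreducible curve independent of $\epsilon$. It contains all the points $(t_l(\epsilon),t_l(\epsilon))$, and $t_l(\epsilon)$ is not constant. Hence it is the diagonal, and $F=U-tV$, contrary to the assumption.
\end{proof}

Put $\psi(z)=(\frac34-2z)_+$ and $\beta=\frac{3g}4+\frac{33}{32}$. Then
\[
\int\psi\,dz=\frac9{64},\qquad\int\psi^2dz=\frac9{128},\qquad\int(1-2z)\psi\,dz=\frac{27}{256}.
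\]

\begin{lem}\label{nef}
For every irreducible $F$ with $a\ge1$, we have $\displaystyle\sum_i\int\psi\chi_i\,dz\le\frac3{16}a+\beta b$.
\end{lem}

\begin{proof}
If $b=0$, then $a=1$ and the left-hand side is at most $9/64$. If $F=U-tV$, then $\chi_i=2$ on $(0,\frac12)$, and the two sides are $\frac{9g}8+\frac9{16}$ and $\frac{9g}8+\frac{45}{32}$. If $F$ vanishes at no $p_i$, the left-hand side is zero.

In the remaining case, choose $l$ with $F(p_l)=0$. By \eqref{newton}, $\int\chi_l\,dz\le\ord_{t_l}F(\rho_l,t)\le b$, so the term $i=l$ is at most $\frac34b$. By the Cauchy--Schwarz inequality and Lemma \ref{deform}, the other $4g+1$ terms add up to at most
\[
\sqrt{\tfrac9{128}(4g+1)(2a+1)b}\ \le\ \tfrac3{32}(2a+1)+\tfrac3{16}(4g+1)b .
\]
As $b\ge1$, the total is at most $\frac3{16}a+\beta b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a positive even integer $L$. Let $Y'$ be the smooth projective curve $s^L=\prod_i(t-t_i)$, and let $t_i'$ be its unique point over $t_i$. Blow up $\PP^1\times Y'$ at $(\rho_i,t_i')$, then at the point where the strict transform of $x=\rho_i$ meets the new exceptional curve, and so on, $L/2$ times for each $i$. Call the resulting surface $X'$.

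Let $E_{i,r}$ $(1\le r\le L/2)$ be the total transforms of the exceptional curves. They are mutually orthogonal with square $-1$, and $E_{i,1}+\dots+E_{i,r}$ is cut out near $(\rho_i,t_i')$ by the ideal $(x-\rho_i,s^r)$. Let $\mathsf H$ and $\mathsf F$ be the classes of fibers of $X'\to\PP^1$ and $X'\to Y'$. For a function $\varphi$ with the constant value $\varphi_r$ on $(\frac{r-1}L,\frac rL]$, put
\[
[\alpha,\gamma,\varphi]=\alpha\mathsf H+L\gamma\mathsf F-\sum_{i,r}\varphi_rE_{i,r}.
\]
If $D\subset X'$ is an irreducible horizontal curve with image $F=0$ in $\PP^1\times\PP^1$, the projection formula gives
\begin{equation}\label{inter}
\frac{[\alpha,\gamma,\varphi]\cdot D}{L\,\mathsf F\cdot D}=\frac1a\Bigl(\alpha b+\gamma a-\sum_i\int\varphi\chi_i\,dz\Bigr).
\end{equation}
This includes the curve $x=\infty$, with $a=1$, $b=0$ and $\chi_i=0$.

Let $\psi_0\le\psi$ and $\psi_1\le1-2z$ be the step functions that agree with $\psi$ and $1-2z$ at the points $r/L$. Consider the $\mathbb Q$-divisors
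\[
\mathcal N=[\beta,\tfrac3{16},\psi_0],\qquad\mathcal L=[g,\tfrac12,\psi_1].
\]
By \eqref{inter} and Lemma \ref{nef}, $\mathcal N$ is non-negative on horizontal curves. The components of the fiber over $t_i'$ are $\mathsf F-E_{i,1}$, $E_{i,r}-E_{i,r+1}$ and $E_{i,L/2}$. It is non-negative on these too, because $\psi_0$ is non-increasing and $0\le\psi_0\le\beta$. Thus $\mathcal N$ is nef.

Let $\mathcal A$ be ample and $\epsilon>0$ rational. By Bertini's theorem, a multiple of the ample class $\mathcal N+\epsilon\mathcal A$ contains infinitely many irreducible horizontal curves. By Lemma \ref{height} and \eqref{inter}, they give infinitely many points of $C$ with
\[
h\le\frac{\mathcal L\cdot(\mathcal N+\epsilon\mathcal A)}{L\,\mathsf F\cdot(\mathcal N+\epsilon\mathcal A)} .
\]
As $\epsilon\to0$, the right-hand side tends to
\[
\frac1\beta\Bigl(\frac{3g}{16}+\frac\beta2-(4g+2)\int\psi_0\psi_1\,dz\Bigr).
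\]
As $L\to\infty$, the integral tends to $27/256$, and the whole expression tends to $\frac{6g+13}{4(8g+11)}$. Therefore
\[
r_C(0)^2\le\frac{(g-1)^2(6g+13)}{8g+11}.
\]
By \eqref{pencil}, the right-hand side is at most $\frac{3g}{16}\xi_0$, and its ratio to $(g-1)\omega_a^2$ is
\[
\frac{3g(6g+13)}{2(g-1)(8g+11)}=\frac98+\frac{129g+99}{8(g-1)(8g+11)}\le\frac98+\frac3{g-1}.\qedhere
\]
\end{proof}

\end{document}
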